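\documentclass[reqno,11pt,centertags]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\sE}{{\mathsf{E}}}
\newcommand{\vk}{{\varkappa}}
\newcommand{\us}{\underline{s}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of absence of point spectrum]{A short proof of absence of
point spectrum for Jacobi matrices of quadratic Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jacobi matrix, point spectrum, limit periodic operator, hull, Julia
set, weak limit}
\subjclass{47B36, 42C05, 37F10}

\begin{document}

\begin{abstract}
For $\lambda>3$, the equilibrium measure of the Julia set of $z^2-\lambda$
generates a limit periodic Jacobi matrix. Eichinger, Luki\'c and Yuditskii
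showed, by means of matrix Ruelle operators, that no operator in its hull has
an eigenvalue. We give a short elementary proof which treats the whole hull at
once. It rests on the fact that a bounded triangular operator commuting with an
irreducible Jacobi matrix is scalar if the off-diagonal Jacobi coefficients
have infimum zero.
\end{abstract}

\maketitle

\section{Introduction}

The operators in the hull of an almost periodic Jacobi matrix share their
spectrum, and also their absolutely continuous spectrum \cite{LastSimon}.
Eigenvalues behave differently. The supercritical almost Mathieu operator with
Diophantine frequency is localized for almost every phase \cite{Ji99}, yet has
no eigenvalues for a dense set of phases \cite{JS}. To exclude eigenvalues on
an entire hull one therefore needs a special feature of the model, as in
Jitomirskaya's theorem on the critical almost Mathieu operator \cite{Ji21}.

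This paper concerns the limit periodic matrices that arise from polynomial
iteration \cite{BBM,BGH,BGVY,PVY}. Let
\[
T(z)=z^2-\lambda,\qquad \lambda>3,
\]
and write $T^{\circ k}$ for the $k$-th iterate. The points with bounded orbit
form the Julia set $\sE$, a compact subset of $\bbR$ of Lebesgue measure zero
\cite{Brolin}. Its equilibrium measure $\mu_\sE$ is even, so the orthonormal
polynomials of $\mu_\sE$ satisfy
\begin{equation}\label{eq:rec}
xp_n(x)=a_np_{n-1}(x)+a_{n+1}p_{n+1}(x),\qquad n\ge0,
\end{equation}
where $a_0=0$ and $a_n>0$ for $n\ge1$. Bellissard, Bessis and Moussa \cite{BBM}
found that $n\mapsto a_n$ is uniformly continuous in the dyadic metric. It thus
extends to a continuous function $\vk\mapsto a_\vk$ on the dyadic integers
$\bbZ_2$, and the hull consists of the operators
\[
J_\vk e_n=a_{\vk+n}e_{n-1}+a_{\vk+n+1}e_{n+1},\qquad \vk\in\bbZ_2,
\]
on $\ell^2(\bbZ)$ with its standard basis $\{e_n\}$. If $Se_n=e_{n+1}$ is the
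shift, then $S^{-n}J_\vk S^n=J_{\vk+n}$.

Sodin and Yuditskii \cite{SY} excluded eigenvalues for $J_0$, which splits into
two half-line matrices. The general case is due to Eichinger, Luki\'c and
Yuditskii.

\begin{theorem}[\cite{ELY}]\label{mt}
Let $\lambda>3$. For every $\vk\in\bbZ_2$, the point spectrum of $J_\vk$ is
empty, and the spectrum of $J_\vk$ is purely singular continuous.
\end{theorem}

The proof in \cite{ELY}, the only one we know of, renormalizes the $2\times2$
spectral measures by matrix Ruelle operators. It distinguishes two classes of
$\vk$ according to their dyadic digits. One class is reduced to \cite{SY}, and
the other requires a uniform lower bound for a sequence of matrix-valued test
functions. The proof below uses no Ruelle operators, no such division of the
hull, and no result of \cite{ELY} or \cite{SY}.

Our tool is the sequence
\[
L_k=S^{-2^k}\,T^{\circ k}(J_\vk).
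\]
It is bounded because $\sE$ is invariant under $T$. Every weak limit point $L$
annihilates all eigenvectors of $J_\vk$, since $S^{-2^k}\to0$ weakly. On the
other hand, $L$ is triangular and commutes with $J_\vk$, which forces it to be
scalar on each irreducible block of $J_\vk$. The scalar is a limit of products
of $2^k$ consecutive coefficients. After a reflection and a choice of
subsequence it is nonzero, so there are no eigenvectors.

Two earlier ideas lie behind this argument. The use of almost repetitions to
exclude eigenvalues goes back to Gordon \cite{Gordon}, although here no
transfer matrices are estimated. The statement that $L$ is scalar is a weak,
asymptotic analog of the ``magic formula'' $\Delta(J)=S^p+S^{-p}$ of Damanik,
Killip and Simon for a $p$-periodic Jacobi matrix with discriminant $\Delta$.
Examining the outermost diagonal of a commutator is also a standard device; for
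both, see \cite[Section 3]{DKS}.

\medskip
\noindent\textbf{Structure of the paper:} Section 2 recalls, with proofs, the
known facts about the coefficients, and derives a lower bound for their
products. Section 3 establishes a general criterion for absence of eigenvalues
and applies it to $J_\vk$.

\section{Hull $\{J_\vk\}$ and products of Jacobi coefficients}

\subsection{Background: renormalization and limit periodicity}

The material of this subsection is classical \cite{BBM,BGH}. By Brolin's
theorem \cite{Brolin}, $\mu_\sE$ is supported on $\sE$ and
\[
\int f\,d\mu_\sE=\frac12\int\sum_{T(y)=x}f(y)\,\mu_\sE(dx),\qquad f\in C(\sE).
\]
Hence $p_n\circ T$ has norm one and is orthogonal to all odd polynomials and to
all $q\circ T$ with $\deg q<n$. This means that $p_{2n}=p_n\circ T$. Now expand
$(x^2-\lambda)p_{2n}(x)$ in two ways: by applying \eqref{eq:rec} twice, and by
applying it once at the point $T(x)$. In terms of $R_n=a_n^2$, comparison of
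coefficients gives
\begin{equation}\label{eq:R}
R_{2n}+R_{2n+1}=\lambda,\qquad R_{2n+1}R_{2n+2}=R_{n+1},\qquad n\ge0.
\end{equation}

\begin{lemma}[\cite{BBM}]\label{l:coef}
For all $n\ge0$ we have $R_{2n}\le1$ and $R_{2n+1}\ge\lambda-1$. Moreover,
\[
d_k:=\sup\{|R_n-R_m| : n,m\ge0,\ n\equiv m \bmod 2^k\}
\le\frac{\lambda}{(\lambda-2)^k},\qquad k\ge0.
\]
\end{lemma}

\begin{proof}
We have $R_0=0$. Let $n\ge1$ and assume $R_{2m}\le1$ for $m<n$. By
\eqref{eq:R}, $R_{2m+1}\ge1$ for $m<n$, and so $R_{2m}\le R_m$ for $m\le n$. If
$n$ is even, then $R_{2n}\le R_n\le1$. If $n$ is odd, then
\[
R_{2n}=\frac{R_n}{R_{2n-1}}=\frac{\lambda-R_{n-1}}{\lambda-R_{2n-2}}\le1.
\]
This proves the first bound, and the second follows from \eqref{eq:R}.

Clearly $d_k\le d_0\le\lambda$. For $k\ge1$, the first relation in \eqref{eq:R}
shows that in computing $d_k$ it suffices to consider even indices $2n>2m$,
with $n\equiv m\bmod 2^{k-1}$. The second relation gives
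\[
R_{2n-1}(R_{2n}-R_{2m})=R_n-R_m-R_{2m}(R_{2n-1}-R_{2m-1}),
\]
where the last term is absent if $m=0$. Thus $(\lambda-1)d_k\le d_{k-1}+d_k$,
that is, $d_k\le d_{k-1}/(\lambda-2)$.
\end{proof}

Since $\lambda>3$, the $d_k$ are summable. In particular $R$ extends
continuously to $\bbZ_2$, and \eqref{eq:R} and Lemma~\ref{l:coef} remain valid
for indices in $\bbZ_2$.

\begin{lemma}\label{l:norm}
For every $\vk\in\bbZ_2$ we have $\sup_k\|T^{\circ k}(J_\vk)\|<\infty$ and
$\sigma(J_\vk)\subset\sE$.
\end{lemma}

\begin{proof}
The subspace $\ell^2(\{0,1,\dots\})$ is invariant for $J_0$, and the
restriction $J_+$ is unitarily equivalent to multiplication by $x$ in
$L^2(\mu_\sE)$. Choose integers $n_j\to+\infty$ which converge to $\vk$ in
$\bbZ_2$, so that $S^{-n_j}J_0S^{n_j}\to J_\vk$ in norm. For finitely supported
$v$, the inclusion $T(\sE)\subset\sE$ gives
\[
\|T^{\circ k}(J_\vk)v\|=\lim_{j\to\infty}\|T^{\circ k}(J_+)S^{n_j}v\|
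\le\|v\|\max_{x\in\sE}|x|.
\]
This is the first claim. By spectral mapping, each point of $\sigma(J_\vk)$ has
a bounded orbit, which is the second.
\end{proof}

\subsection{Shift in $\bbZ_2$ and a lower bound for products}

For $\vk\in\bbZ_2$ and $k\ge0$, put
\[
F_k(\vk)=R_{\vk+1}R_{\vk+2}\cdots R_{\vk+2^k}.
\]
The next lemma says that on at least one side of $\vk$, the product of the
nearest $2^k$ coefficients is not small.

\begin{lemma}\label{l:prod}
There is $c=c(\lambda)>0$ such that for all $\vk\in\bbZ_2$ and $k\ge0$,
\[
\max\{F_k(\vk),\,F_k(\vk-2^k)\}\ge c.
\]
\end{lemma}

\begin{proof}
Let $k\ge1$. Grouping the factors in pairs and using \eqref{eq:R}, we get
$F_k(2\vk)=F_{k-1}(\vk)$. Coefficients with odd index are at least $1$, so
$R_{2\vk+1}\le(1+d_k)R_{2\vk+1+2^k}$, and therefore
\[
F_k(2\vk+1)=F_k(2\vk)\,\frac{R_{2\vk+1+2^k}}{R_{2\vk+1}}
\ge\frac{F_{k-1}(\vk)}{1+d_k}.
\]
Let $\us$ be the shift of dyadic digits, $\us(2\vk)=\us(2\vk+1)=\vk$. In both
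cases we have shown that $F_k(\vk)\ge F_{k-1}(\us\vk)/(1+d_k)$. Iterating down
to $F_0$,
\[
F_k(\vk)\ge c\,R_{\us^k\vk+1},\qquad c=\prod_{j=1}^\infty\frac1{1+d_j}>0.
\]
Since $\us^k(\vk-2^k)=\us^k\vk-1$, we also have
$F_k(\vk-2^k)\ge c\,R_{\us^k\vk}$. One of the indices $\us^k\vk$, $\us^k\vk+1$
is odd, and the corresponding coefficient is at least $1$.
\end{proof}

\section{Main theorem}

In the first two subsections, $J$ is an arbitrary bounded operator on
$\ell^2(\bbZ)$ of the form
\begin{equation}\label{eq:J}
Je_n=\alpha_ne_{n-1}+\alpha_{n+1}e_{n+1},\qquad \alpha_n\ge0,\qquad
\inf_{n\in\bbZ}\alpha_n=0.
\end{equation}
We write $X_{m,n}=\langle Xe_n,e_m\rangle$ for the entries of an operator $X$,
and call $X$ \emph{upper triangular} if $X_{m,n}=0$ for $m>n$.

Some $\alpha_n$ may vanish. To allow for this, let $I\subset\bbZ$ be the
largest interval containing $0$ such that $\alpha_n>0$ whenever $n-1,n\in I$.
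The orthogonal projection $Q$ onto $\ell^2(I)$ commutes with $J$. If all
$\alpha_n$ are positive, $Q$ is simply the identity.

\subsection{Triangular operators commuting with $J$}

\begin{lemma}\label{l:comm}
If $L$ is bounded, upper triangular and commutes with $J$, then
$QLQ=L_{0,0}\,Q$.
\end{lemma}

\begin{proof}
The operator $M=QLQ-L_{0,0}\,Q$ is bounded, upper triangular and commutes with
$J$. Also $M_{0,0}=0$, and $M_{m,n}=0$ unless $m,n\in I$. We show that its
diagonals vanish one after another.

Let $j\ge0$, assume that $M_{m,n}=0$ whenever $n-m<j$, and put $t_m=M_{m,m+j}$.
The identity $JM=MJ$ reads
\[
\alpha_mM_{m-1,n}+\alpha_{m+1}M_{m+1,n}
=\alpha_nM_{m,n-1}+\alpha_{n+1}M_{m,n+1},
\]
and for $n=m+j-1$ it reduces to
\begin{equation}\label{eq:t}
\alpha_mt_{m-1}=\alpha_{m+j}t_m,\qquad m\in\bbZ.
\end{equation}
If $j=0$, then $t_m$ is constant on $I$. It vanishes at $0$ and outside $I$,
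hence everywhere.

If $j\ge1$, multiply \eqref{eq:t} by $\alpha_{m+1}\cdots\alpha_{m+j-1}$ to see
that
\[
w=\alpha_{m+1}\cdots\alpha_{m+j}\,t_m
\]
does not depend on $m$. Since $|w|\le\alpha_{m+1}\|J\|^{j-1}\|M\|$ for every
$m$, and $\inf\alpha_n=0$, we get $w=0$. When $m,m+j\in I$, the product
$\alpha_{m+1}\cdots\alpha_{m+j}$ is positive, so $t_m=0$. For all other $m$ we
already know that $t_m=0$.
\end{proof}

\subsection{A criterion for absence of eigenvalues}

\begin{theorem}\label{t:crit}
Let $J$ be as in \eqref{eq:J}, and let $P_k$ be monic polynomials of degrees
$N_k\to\infty$. Assume that
\begin{enumerate}[\rm(i)]
\item $\|S^{-N_k}JS^{N_k}-J\|\to0$;
\item $\sup_k\|P_k(J)\|<\infty$;
\item $\limsup_{k\to\infty}\max\{\alpha_1\cdots\alpha_{N_k},\
\alpha_{1-N_k}\cdots\alpha_0\}>0$.
\end{enumerate}
If $u\in\ell^2(\bbZ)$ and $Ju=xu$ for some $x\in\bbR$, then $u_0=0$.
\end{theorem}

\begin{proof}
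The reflection $e_n\mapsto e_{-n}$ replaces $\alpha_n$ by $\alpha_{1-n}$. It
preserves (i), (ii) and $u_0$, and exchanges the two products in (iii). After a
reflection, if necessary, and passage to a subsequence, we may thus assume that
\[
\alpha_1\cdots\alpha_{N_k}\to\gamma>0.
\]
By (ii), we may also assume that $L_k=S^{-N_k}P_k(J)$ converges in the weak
operator topology to a bounded operator $L$.

We have $(L_k)_{m,n}=P_k(J)_{m+N_k,n}$. As $J$ is tridiagonal and $P_k$ is
monic of degree $N_k$, this entry is zero for $m>n$ and equals
$\alpha_1\cdots\alpha_{N_k}$ for $m=n=0$. So $L$ is upper triangular and
$L_{0,0}=\gamma$. By (i) and (ii),
\[
L_kJ-JL_k=(S^{-N_k}JS^{N_k}-J)L_k\to0
\]
in norm, so $L$ commutes with $J$. Lemma~\ref{l:comm} gives $QLQ=\gamma Q$.

The vector $v=Qu$ satisfies $Jv=xv$, and hence
\[
L_kv=S^{-N_k}\bigl(P_k(x)v\bigr).
\]
The vectors $P_k(x)v=P_k(J)v$ are a bounded sequence of multiples of $v$, and
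$S^{-N_k}v\to0$ weakly. Therefore $Lv=0$, and $\gamma v=QLQv=0$. In particular,
$u_0=v_0=0$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{mt}]
Fix $\vk\in\bbZ_2$ and let $\alpha_n=a_{\vk+n}$. The set $\vk+\bbZ$ is dense in
$\bbZ_2$ and $a_0=0$, so $J_\vk$ is of the form \eqref{eq:J}. Take
$P_k=T^{\circ k}$ and $N_k=2^k$. Then condition (i) of Theorem~\ref{t:crit}
follows from the uniform continuity of $a$ on $\bbZ_2$, condition (ii) from
Lemma~\ref{l:norm}, and condition (iii) from Lemma~\ref{l:prod}. Thus, for
every $\vk$, every $\ell^2$ solution of $J_\vk u=xu$ has $u_0=0$.

For such a solution and any $n\in\bbZ$, the vector $S^{-n}u$ solves the same
equation for $J_{\vk+n}$, and its entry at $0$ is $u_n$. Hence $u=0$, and
$J_\vk$ has no eigenvalues. Its spectrum lies in the Lebesgue null set $\sE$ by
Lemma~\ref{l:norm}, so it is purely singular continuous.
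\end{proof}

\begin{remark}
The argument includes $\vk\in\bbZ$, where $I$ is a half-line, so it also
reproves the absence of eigenvalues for $J_0$ from \cite{SY}. The restriction
$\lambda>3$, rather than $\lambda>2$, is used only to obtain
$\sum_kd_k<\infty$.
\end{remark}

\end{document}
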